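\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,times}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathcal{R}}
\newcommand{\E}{\mathcal{E}}
\begin{document}
\title{Graceful Exit Inflation without an Inflaton in $f(T)$ Gravity:\\ The Primordial Spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive the primordial spectra of inflation driven by an ordinary perfect fluid in $f(T)$ gravity, with no inflaton potential and no slow roll approximation. The theories considered include $T+\alpha T^{2}$ with $\alpha<0$, its extensions of degree $n$, and the Born--Infeld theory ($n=\infty$). For a fixed equation of state (EoS) parameter $\omega$ and a fixed sound speed we find the spectral index in closed form. It is below $-2$ for every $\omega\geq0$, and equals $4-\sqrt{65}$ for Born--Infeld gravity with radiation. We then construct a barotropic fluid with $0<p\leq\rho/3$ and $0<c_s^2\leq1/3$ that drives inflation, exits to a radiation dominated universe, and leaves a power law spectrum with $n_s=1-3(3-\gamma)/(3\gamma-1-3/n)$. Here $p\propto\rho^{\gamma}$ at high density. The perturbations are followed through the exit with error bounds. The quantity that freezes is $f_T$ times the curvature perturbation, so the decrease of $f_T$ amplifies very small fluctuations to the observed level. This removes the amplitude obstruction that excludes the same polytrope in general relativity. An explicit model has $A_s=2.1\times10^{-9}$, $n_s=0.970$ and $r<10^{-38}$, in agreement with Planck, ACT, SPT, BICEP/Keck and DESI data. All results on spectra are obtained in linear perturbation theory.
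\end{abstract}

\section{Introduction}\label{S1}
General relativity (GR) attributes gravity to the curvature of the Levi-Civita connection. The same field equations follow from the torsion scalar $T$ of the flat Weitzenb\"ock connection, because $T$ and the Ricci scalar differ, up to sign, by a divergence \cite{AP}. The equivalence is lost when $T$ is replaced by a nonlinear function $f(T)$. The field equations remain of second order, but they depend on the local Lorentz frame of the tetrad \cite{Review}.

These theories can inflate without negative pressure. Ferraro and Fiorini showed that in a Born--Infeld theory ordinary matter produces an early de Sitter stage \cite{FF}. Nashed, El Hanafy and Ibrahim \cite{NEI} proposed that $f=T+\alpha T^2$, with a fluid of fixed EoS, gives a graceful exit from inflation without slow roll. Their scale factor is a truncated series in $\alpha$. Their spectral index $n_s$ and tensor-to-scalar ratio $r$ come from GR slow roll formulae applied to an auxiliary potential. The backgrounds of general $f(T)$ theories have since been classified by phase space methods \cite{HJU,AENS}, and similar matter driven inflation is known in other theories \cite{Cascade,Geometric}.

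The linear perturbation equations, including the Lorentz modes of the tetrad, are also known \cite{LSB,IO,GK}. Gonzalez-Espinoza and Otalora found that these modes give the curvature perturbation a mass \cite{GO}. Ubilluz and Otalora recently obtained the quadratic action for $f(T,\phi,X)$ theories and solved it in slow roll \cite{UO}. However, the models compared with data either contain an inflaton \cite{RAK,AENOO,Kumar,VVO} or obtain the observables from background slow roll parameters \cite{NEI,BOS}. To our knowledge, no $f(T)$ model driven by matter of positive pressure has been shown to produce the observed spectrum from its own perturbation equations.

We supply such a model. We use an idea of Armend\'ariz-Pic\'on and Lim \cite{AL}, developed further in \cite{KP}: a rapidly decreasing sound speed can generate scale invariance, and in GR the polytrope $p\propto\rho^3$ does so. They found that their model fails. It needs a separate inflationary stage, and at the observed amplitude the density contrast becomes nonlinear after about two decades of scales. They remarked that a later amplification of the spectrum could avoid the second problem. Related strong coupling obstructions were established in \cite{BSZ,JK}. We show that $f(T)$ gravity provides both the inflation and the amplification.

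The paper is arranged as follows. Section \ref{S2} fixes the notation, and Section \ref{S3} defines the class of theories. Section \ref{S4} treats the background and the graceful exit. Section \ref{S5} reduces the perturbation equations to a form that can be solved away from slow roll. Section \ref{S6} contains the two main results, equations (\ref{nsfixed}) and (\ref{main}). Section \ref{S7} compares the model with observations and states its limitations. Section \ref{S8} is a summary.

\section{$f(T)$ Gravity Theories}\label{S2}
\subsection{Teleparallel spacetime}
A tetrad $h^i{}_\mu$ defines the metric $g_{\mu\nu}=\eta_{ij}h^i{}_\mu h^j{}_\nu$, of signature $(+,-,-,-)$. The torsion, contortion, superpotential and torsion scalar are
\begin{align}
T^\alpha{}_{\mu\nu}&=h_i{}^\alpha(\partial_\mu h^i{}_\nu-\partial_\nu h^i{}_\mu),&
K^{\mu\nu}{}_\alpha&=-\tfrac12(T^{\mu\nu}{}_\alpha-T^{\nu\mu}{}_\alpha-T_\alpha{}^{\mu\nu}),\nonumber\\
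S_\alpha{}^{\mu\nu}&=\tfrac12(K^{\mu\nu}{}_\alpha+\delta^\mu_\alpha T^{\beta\nu}{}_\beta-\delta^\nu_\alpha T^{\beta\mu}{}_\beta),&
T&=T^\alpha{}_{\mu\nu}S_\alpha{}^{\mu\nu}.
\end{align}

\subsection{$f(T)$ field equations}
We set $8\pi G=c=\hbar=1$, $h=\det h^i{}_\mu$ and $F=f_T$. The action $\frac12\int h f(T)\,d^4x$, with minimally coupled matter, gives \cite{BF}
\begin{equation}\label{field}
h^{-1}\partial_\mu\big(hF\,h_i{}^\alpha S_\alpha{}^{\mu\nu}\big)-F\,h_i{}^\lambda T^\alpha{}_{\mu\lambda}S_\alpha{}^{\nu\mu}+\tfrac14h_i{}^\nu f=\tfrac12h_i{}^\alpha\mathcal T_\alpha{}^\nu .
\end{equation}
The source $\mathcal T_\alpha{}^\nu$ is a perfect fluid with density $\rho$, pressure $p$ and $\omega=p/\rho>-1$.

\section{$f(T)$ Cosmological modifications}\label{S3}
For the flat tetrad $\mathrm{diag}(1,a,a,a)$ we have $T=-6H^2$ with $H=\dot a/a$, and (\ref{field}) becomes
\begin{equation}\label{Fried}
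\rho=\tfrac12f+6FH^2,\qquad \frac{d}{dt}(FH)=-\tfrac12(\rho+p).
\end{equation}
In particular $d\rho=6H\,d(FH)$. A prime denotes $d/dN$, where $N=\ln a$. We define
\begin{equation}\label{flow}
\epsilon=-\frac{H'}{H},\qquad \beta=-\frac{F'}{F},\qquad \mu=\epsilon+\beta=\frac{\rho+p}{2FH^2}.
\end{equation}
None of these is assumed small. They satisfy
\begin{equation}\label{flow2}
\epsilon=3(1+\omega)\frac{d\ln H}{d\ln\rho},\qquad \frac{\mu'}{\mu}=\mu+\epsilon+\frac{(\rho+p)'}{\rho+p}.
\end{equation}

We consider all theories with the following two properties.
\begin{itemize}
\item[(a)] The function $f$ is smooth, including at $T=0$, where $f=0$ and $F=1$. For $H>0$ we have $dF/dH>0$.
\item[(b)] The density $\rho(H)$ is unbounded. There are constants $1<n\leq\infty$, $0<\sigma\leq\frac12$ and $\rho_c=3H_c^2$ such that $d\ln H/d\ln\rho=1/(2n)+O((\rho_c/\rho)^\sigma)$ for $\rho\geq\rho_c$.
\end{itemize}
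Every polynomial of degree $n\geq2$ that obeys (a) belongs to this class. The simplest is $f=T+\alpha T^n$ with $(-1)^{n-1}\alpha>0$, for which
\begin{equation}\label{poly}
F=1+(H/H_c)^{2n-2},\qquad \rho=3H^2\big[1+(2-1/n)(H/H_c)^{2n-2}\big].
\end{equation}
The Born--Infeld theory \cite{FF} belongs to it with $n=\infty$:
\begin{equation}\label{BI}
f=12H_c^2\Big(\sqrt{1+T/6H_c^2}-1\Big),\qquad F=1+\frac{\rho}{2\rho_c},\qquad H^2=H_c^2(1-F^{-2}),\qquad \epsilon=\frac{3(1+\omega)}{F(F+1)}.
\end{equation}

Two general facts will be needed. First, $d(\rho-3FH^2)=3H^2dF$ and $d(6FH^2-\rho)=6FH\,dH$. Hence (a) implies $3FH^2\leq\rho\leq6FH^2$, and at all times
\begin{equation}\label{mubound}
\epsilon>0,\qquad\beta>0,\qquad \tfrac32(1+\omega)\leq\mu\leq3(1+\omega).
\end{equation}
Second, (b) gives $H\propto\rho^{1/2n}$ and $FH=\int_0^\rho d\rho/6H=\rho/[6H(1-1/2n)]$, with relative errors $O((\rho_c/\rho)^\sigma)$. To the same accuracy,
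\begin{equation}\label{scaling}
\epsilon=\epsilon_0:=\frac{3(1+\omega)}{2n},\qquad \mu=3(1+\omega)-\epsilon_0,\qquad \beta=\beta_0:=3(1+\omega)-2\epsilon_0 .
\end{equation}

\section{The inflationary background}\label{S4}
\subsection{The quadratic theory}
For $f=T+\alpha T^2$, equations (\ref{Fried}) and (\ref{flow2}) give exactly
\begin{equation}
\rho=3H^2(1-18\alpha H^2),\qquad \epsilon=\frac32(1+\omega)\frac{1-18\alpha H^2}{1-36\alpha H^2}.
\end{equation}
If $\alpha>0$, the branch connected to GR has $36\alpha H^2<1$, so $\epsilon\geq\frac32(1+\omega)$. Dust and radiation then never accelerate the expansion. The accelerated stage found for this sign in \cite{NEI} lies at $(t-t_0)^2=O(\alpha)$, where the series in $\alpha$ cannot be truncated.

If $\alpha<0$ and $\omega$ is fixed, we put $b=\sqrt{-18\alpha}$ and integrate $\dot H=-\epsilon H^2$:
\begin{equation}
\tfrac32(1+\omega)(t-t_0)=H^{-1}+b\,\mathrm{arccot}(bH),\qquad a^{-3(1+\omega)}\propto H^2(1+b^2H^2).
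\end{equation}
Now $\epsilon$ rises from $\frac34(1+\omega)$ to $\frac32(1+\omega)$, so inflation occurs and ends precisely when $|\omega|<1/3$. These statements are instances of the phase space analyses \cite{HJU,AENS}.

\subsection{Graceful exit inflation without slow roll}\label{S4.2}
For densities below an initial value $\rho_i$ we take the barotropic EoS
\begin{equation}\label{eos}
p=\kappa\rho^\gamma+\omega_0\rho+\Big(\frac13-\omega_0\Big)\frac{\rho}{1+\rho/\rho_r},
\end{equation}
where $\kappa,\omega_0,\rho_r>0$ and $\gamma\geq2$. Its sound speed is given by
\begin{equation}\label{cs}
c_s^2=\frac{dp}{d\rho}=\bar c^{\,2}+\omega_0+\frac{1/3-\omega_0}{(1+\rho/\rho_r)^2},\qquad \bar c^{\,2}:=\gamma\kappa\rho^{\gamma-1}.
\end{equation}
The first term will generate the perturbations. The second is a small floor on the sound speed. The third turns the fluid into radiation below the density $\rho_r$.

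We choose a reference density $\rho_1$ with $\rho_i>\rho_1>\rho_c>\rho_r$, and assume that
\begin{equation}\label{eta}
\eta:=\bar c_i^{\,2}+\frac{\omega_0+\rho_r/\rho_1}{\bar c_1^{\,2}}+\Big(\frac{\rho_c}{\rho_1}\Big)^{\sigma}+\Big(\frac{\rho_r}{\rho_c}\Big)^{1/2}+\omega_0\ln\frac{\rho_1}{\rho_r}\ll1 .
\end{equation}
Subscripts indicate the density at which a quantity is evaluated. The parameter $\eta$ measures a separation of scales and is not a slow roll parameter. Since $\bar c^{\,2}\leq\bar c_i^{\,2}\min(1,\rho/\rho_r)$, we have
\begin{equation}\label{ec}
0<\omega\leq\tfrac13,\qquad 0<c_s^2\leq\tfrac13,\qquad c_s^2\leq\omega+\bar c_i^{\,2}.
\end{equation}
The fluid thus obeys the weak, dominant and strong energy conditions.

Let $n>3/2$. The density decreases monotonically to zero, and (\ref{flow2}) gives three stages.
\begin{itemize}
\item[(i)] For $\rho\gg\rho_c$ the pressure is negligible and $\epsilon\simeq3/(2n)<1$. The universe inflates.
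\item[(ii)] For $\rho_r\ll\rho\ll\rho_c$ we have $F\simeq1$ and $\epsilon\simeq3/2$. Inflation has ended.
\item[(iii)] For $\rho\ll\rho_r$ we have $p\simeq\rho/3$ and $\epsilon\simeq2$. This is the radiation era of GR.
\end{itemize}
In conclusion, a single fluid of positive pressure takes the universe smoothly from inflation to radiation domination.

\section{Cosmological perturbations}\label{S5}
\subsection{The scalar equations}
In Newtonian gauge, $ds^2=(1+2\phi)dt^2-a^2(1-2\psi)d\mathbf x^2$. Let $\theta$ be the velocity potential, so that the peculiar velocity is $-\nabla\theta/a$. We define the comoving density contrast $\Delta$, the rest frame sound speed $c_s$ and the comoving curvature perturbation $\R$ by
\begin{equation}\label{defs}
\delta\rho=\dot\rho\,\theta+(\rho+p)\Delta,\qquad \delta p=\dot p\,\theta+c_s^2(\rho+p)\Delta,\qquad \R=\psi+H\theta .
\end{equation}
For a barotropic fluid $c_s^2=dp/d\rho$, but this subsection does not assume that relation.

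The perturbed tetrad also contains a boost $\nabla\zeta$. For a Fourier mode $k$, the antisymmetric, momentum and energy components of the field equations are equations (6), (8) and (11) of \cite{GK}. In cosmic time they read
\begin{align}
k^2\zeta&=3a(\dot\psi+H\phi+\epsilon H\psi),\label{anti}\\
(F\psi)^{\displaystyle\cdot}+FH\phi&=\tfrac12(\rho+p)\theta,\label{mom}\\
-Fk^2\psi/a^2-3H\big[(F\psi)^{\displaystyle\cdot}+FH\phi\big]&=\tfrac12\delta\rho.\label{ham}
\end{align}
The conservation laws of the fluid have their usual form,
\begin{equation}\label{cons}
\dot\theta=\phi+c_s^2\Delta,\qquad \delta\dot\rho+3H(\delta\rho+\delta p)=(\rho+p)(3\dot\psi-k^2\theta/a^2).
\end{equation}

We now introduce
\begin{equation}
u:=F\R=F\psi+FH\theta .
\end{equation}
By (\ref{Fried}), the right side of (\ref{mom}) is $-(FH)^{\displaystyle\cdot}\,\theta$. Hence $\dot u=FH(\dot\theta-\phi)$, that is,
\begin{equation}\label{udot}
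\dot u=FHc_s^2\Delta,\qquad\text{or}\qquad \dot\R-Hc_s^2\Delta=\beta H\R .
\end{equation}
Equations (\ref{mom}) and (\ref{ham}) give $-k^2\psi/a^2=\mu H^2\Delta$, so $k^2\theta/a^2=k^2\R/(a^2H)+\mu H\Delta$. We insert (\ref{defs}) in the second equation of (\ref{cons}) and use $\ddot\rho+3H(\dot\rho+\dot p)=-3\dot H(\rho+p)$. The result is
\begin{equation}
\frac{[a^3(\rho+p)\Delta]^{\displaystyle\cdot}}{a^3(\rho+p)}=3\dot\R-3Hc_s^2\Delta-\frac{k^2\theta}{a^2}=\Big(3\beta H-\frac{k^2}{a^2H}\Big)\R-\mu H\Delta .
\end{equation}
With $Z:=a^3(\rho+p)/(FH)^2$ and $Y:=ZFH\Delta$, we obtain the closed system
\begin{equation}\label{system}
\dot u=\frac{c_s^2}{Z}\,Y,\qquad \dot Y=Z\Big(3\beta H^2-\frac{k^2}{a^2}\Big)u .
\end{equation}
It follows from the action
\begin{equation}\label{action}
\mathcal S=\frac12\int dt\,d^3x\;Z\Big[\frac{\dot u^2}{c_s^2}-\frac{(\nabla u)^2}{a^2}+3\beta H^2u^2\Big].
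\end{equation}
In terms of $\R$, this action has kinetic term $a^3Q\dot\R^2$ with $Q=(\rho+p)/(2c_s^2H^2)$, and mass
\[
m^2=-H^2\big[\beta'+\beta(3+Q'/Q-\epsilon+\beta+3c_s^2)\big].
\]
These agree with equations (20), (21) and (23) of \cite{UO}, which were obtained by expanding the action directly. This checks (\ref{system}) and fixes the normalization of (\ref{action}).

\subsection{The mode functions}\label{S5.2}
Let $\ell=c_s/(aH)$ be the comoving sound horizon, and put $dy=\ell\,dN$, $z^2=Z/(ac_s)$ and $v=zu$. Then $v$ is canonically normalized and obeys
\begin{equation}\label{MS}
v_{yy}+(k^2-U)v=0,\qquad \ell^2U=\frac{z''}{z}-\frac{\ell'}{\ell}\frac{z'}{z}+3\beta c_s^2,\qquad
\frac{2z'}{z}=2+2\mu+\frac{(\rho+p)'}{\rho+p}-\frac{c_s'}{c_s}.
\end{equation}
Suppose that on an interval $N_i\leq N\leq N_1$ there are constants $\lambda>0$, $\nu_0$ and $\nu>1$ such that, up to errors $O(\eta)$,
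\begin{equation}\label{hyp}
\ell'/\ell=-\lambda,\qquad z'/z=\lambda(\nu_0-\tfrac12),\qquad (z'/z)'=0,\qquad 3\beta c_s^2=\lambda^2(\nu^2-\nu_0^2).
\end{equation}
We fix the origin of $y$ by $y_1=-\ell_1/\lambda$. Integrating $dy=-\lambda^{-1}[1+O(\eta)]\,d\ell$ gives $y=-(\ell/\lambda)[1+O(\eta)]$ on the whole interval. Therefore
\begin{equation}
U=\frac{\nu^2-\frac14+\xi(y)}{y^2},\qquad \xi=O(\eta).
\end{equation}
Put $k_i=1/|y_i|$ and $k_1=1/|y_1|$. For $k_i\leq k\leq k_1$ we take the vacuum data $v=(2k)^{-1/2}$, $v_y=-ikv$ at $y_i$.

For $\xi=0$ a solution is $v_0=\frac12\sqrt{-\pi y}\,H^{(1)}_\nu(-ky)$. Writing $v=v_0g$ gives $(v_0^2g_y)_y=v_0^2g\,\xi/y^2$, or
\begin{equation}\label{volt}
g(y)=g(y_i)+g_y(y_i)\mathcal K(y,y_i)+\int_{y_i}^y\mathcal K(y,x)\frac{\xi(x)}{x^2}g(x)\,dx,\qquad \mathcal K(y,x)=v_0(x)^2\int_x^y\frac{d\tilde y}{v_0(\tilde y)^2}.
\end{equation}
The large argument expansion of the Hankel function gives $|g(y_i)|=1+O(k_i^2/k^2)$ and $g_y(y_i)=k\,O(k_i^2/k^2)$.

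The kernel has two bounds. For $\nu>1/2$ the modulus $|v_0|$ increases with $y$ \cite[\S13.74]{Watson}, so $|\mathcal K(y,x)|\leq|x|$. The Wronskian gives $(v_0^*/v_0)_y=i/v_0^2$, so also $|\mathcal K(y,x)|\leq2|v_0(x)|^2$, which is $O(1/k)$ for $k|x|\geq1$. Hence $\int|\mathcal K\xi|x^{-2}dx=O(\eta[1+\ln(k_1/k)])$. We collect the errors in
\begin{equation}\label{err}
\E:=\frac{k_i^2}{k^2}+\frac{k^2}{k_1^2}+\eta\Big(1+\ln\frac{k_1}{k_i}\Big).
\end{equation}
For small $\E$, iteration of (\ref{volt}) gives $|g|=1+O(\E)$. Integrating the equation for $g$ once, and using the monotonicity of $|v_0|$, gives $|g_y(y_1)|\leq|g_y(y_i)|+O(\eta k_1)$. The small argument expansion of $v_0$ then yields
\begin{equation}\label{vend}
|v|^2=\frac{4^\nu\Gamma(\nu)^2}{4\pi}\,\frac{|y|^{1-2\nu}}{k^{2\nu}}\,[1+O(\E)],\qquad \frac{u'}{u}=\lambda(\nu-\nu_0)+O(\E)\qquad\text{at }y=y_1 .
\end{equation}

\section{The primordial spectra}\label{S6}
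\subsection{Fixed equation of state}\label{S6.1}
Let $\omega$ and $c_s>0$ be constant, with $\epsilon_0<1$. We allow $c_s^2\neq\omega$, so a canonical scalar field of constant $\omega$ is included. By (\ref{flow2}), (\ref{scaling}) and (\ref{MS}), the relations (\ref{hyp}) hold with
\begin{equation}
\lambda=1-\epsilon_0,\qquad 2\nu_0=3+\frac{3(1+\omega)}{\lambda},\qquad \nu^2=\nu_0^2+\frac{3\beta_0c_s^2}{\lambda^2}.
\end{equation}
The errors now decay towards the past as a power of $1/|y|$, so $\int_{-\infty}^{y_1}|\xi|\,dy/|y|$ is finite. We may therefore send $y_i\to-\infty$, which is the Bunch--Davies state.

Since $|\mathcal K|\leq|x|$ uniformly in $k$, dominated convergence applies to (\ref{volt}) as $k\to0$. Thus $k^\nu u$ tends, up to a phase, to a solution $u_0$ of (\ref{system}) with $k=0$. In the far past $u_0>0$ and $u_0'/u_0\to\lambda(\nu-\nu_0)>0$, so the corresponding $Y$ is positive too. At $k=0$ both coefficients in (\ref{system}) are positive. Hence $u_0$ increases for all time, and no cancellation can occur during the exit.

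At any fixed later time, the spectrum $\mathcal P_\R=k^3|\R|^2/2\pi^2$ therefore behaves as $k^{3-2\nu}$ when $k\to0$. The modes that leave the sound horizon at $\rho\gg\rho_c$ have
\begin{equation}\label{nsfixed}
\boxed{\;n_s=4-\sqrt{\Big(3+\frac{3(1+\omega)}{1-\epsilon_0}\Big)^2+\frac{12\beta_0c_s^2}{(1-\epsilon_0)^2}}\;<\;1-3(1+\omega).\;}
\end{equation}
For Born--Infeld gravity with radiation, $\epsilon_0=0$, $\beta_0=4$ and $c_s^2=1/3$. This gives $n_s=4-\sqrt{65}\simeq-4.06$, although the background is asymptotically de Sitter. For $\omega=-0.84$, one of the values fitted to Planck in \cite{NEI}, the bound is $n_s<0.52$.

In conclusion, a fixed $\omega\geq0$ with a fixed sound speed gives $n_s<-2$ in every theory of the class. The bound is sharp, since it is approached for $n=\infty$ and $c_s^2=\omega\to0$. Reaching $n_s\geq0.96$ requires $1+\omega<0.014$, which is the slow roll regime.

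\subsection{Polytropic equation of state}\label{S6.2}
We now take the fluid (\ref{eos}) in any theory of the class with $n>3/2$. We follow a mode up to a time $N_f$ in the radiation era, with $\rho_f\leq\rho_r$ and $a_fH_f\geq k_1$. The constants $C$, and those implied by $O(\cdot)$, depend only on $\gamma$ and on the form of $F$ as a function of $H/H_c$.

\medskip\noindent(\textbf{i}) \emph{Generation, $\rho_i\geq\rho\geq\rho_1$.}
Put $s=\frac32(\gamma-1)$ and $\epsilon_0=3/(2n)$. By (\ref{eos})--(\ref{eta}), the quantities $\omega$, $c_s^2$, $c_s'/c_s+s$ and $(c_s'/c_s)'$ are all $O(\eta)$. Also $(\rho+p)'=-3(1+c_s^2)(\rho+p)$. Equations (\ref{scaling}) and (\ref{flow2}) give $\epsilon=\epsilon_0+O(\eta)$, $\mu=3-\epsilon_0+O(\eta)$ and $\mu'=O(\eta)$. Hence $2z'/z=5-2\epsilon_0+s+O(\eta)$, and (\ref{hyp}) holds with
\begin{equation}\label{lamnu}
\lambda=1-\epsilon_0+s,\qquad \nu=\nu_0=\frac32+\frac{3-s}{2\lambda}>1 .
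\end{equation}
Equation (\ref{vend}) gives $|u_1|$, and shows that $u_1'/u_1=O(\E)$.

\medskip\noindent(\textbf{ii}) \emph{Passage through the exit, $\rho_1\geq\rho\geq\rho_f$.}
With $B=Z/(a^2H)$, the system (\ref{system}) reads $u'=\ell^2Y/B$ and $Y'=(3\beta ZH-k^2B)u$. Integrating twice, we get
\begin{equation}\label{ubound}
|u-u_1|\leq I_0|u_1|+(I_1+I_2)\sup|u|
\end{equation}
on $[N_1,N_f]$, where
\begin{equation}
I_0=\Big|\frac{u_1'}{u_1}\Big|\frac{B_1}{\ell_1^2}\int_{N_1}^{N_f}\frac{\ell^2}{B}dN,\quad
I_1=k^2\int_{N_1}^{N_f}dN\,\frac{\ell^2}{B}\int_{N_1}^{N}B\,d\tilde N,\quad
I_2=\int_{N_1}^{N_f}dN\,\frac{c_s^2}{ZH}\int_{N_1}^{N}3\beta ZH\,d\tilde N .
\end{equation}
By (\ref{mubound}) and (\ref{ec}),
\begin{equation}
B'/B=2\mu+\epsilon-2-3c_s^2\geq1+3(\omega-c_s^2)\geq\tfrac12 .
\end{equation}
Therefore $I_0\leq|u_1'/u_1|\,\ell_1^{-2}\int\ell^2dN$ and $I_1\leq2k^2\int\ell^2dN$.

To bound $\int\ell^2dN$, note that $(aH)^{-2}$ decays exponentially in $N$ for $\rho\gg\rho_c$ and grows exponentially for $\rho\ll\rho_c$. Its integral is at most $C[(a_1H_1)^{-2}+(a_fH_f)^{-2}]$. The first two terms of (\ref{cs}) sum to at most $2\bar c_1^{\,2}$, so they contribute at most $Ck_1^{-2}$. The third term is below $\min(1,\rho_r^2/\rho^2)$. Now $\rho^{-2}$ grows at least as $a^6$, while $(aH)^{-2}$ never falls faster than $a^{-2}$. The product $\min(1,\rho_r^2/\rho^2)(aH)^{-2}$ thus grows exponentially throughout, and its integral is at most $C(a_fH_f)^{-2}$. Altogether $\int\ell^2dN\leq Ck_1^{-2}$, so $I_0$ and $I_1$ are $O(\E)$.

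For $I_2$, put $J=a^3(\rho+p)$. It decreases, since $J'=-3c_s^2J$. We have $\beta ZH\,dN=-J\,dF/(F^3H)$, and so
\begin{equation}\label{inner}
\int_{N_1}^N\beta ZH\,d\tilde N\leq J_1\int_F^{\infty}\frac{d\tilde F}{\tilde F^3H(\tilde F)}\leq\frac{CJ_1}{F^2H}\min\Big(1,\sqrt{\rho/\rho_c}\Big).
\end{equation}
The first entry of the minimum follows because $H$ increases with $F$. The second follows because $F-1=O(H^2/H_c^2)$ at small $H$, so that the integral from $\tilde F=1$ converges and is at most $C/H_c$.

Next, (\ref{cs})--(\ref{ec}) give $J_1/J=\exp(3\int c_s^2dN)\leq C\max(1,a/a_r)$. Using $1/(ZH)=F^2H/J$, and the fact that $\rho$ falls at least as $a^{-3}$, we find
\begin{equation}
I_2\leq C\int_{N_1}^{N_f}c_s^2\max\Big(1,\frac a{a_r}\Big)\min\Big(1,\sqrt{\frac\rho{\rho_c}}\Big)dN
\leq C\Big[\bar c_1^{\,2}+\omega_0\ln\frac{\rho_1}{\rho_r}+\sqrt{\frac{\rho_r}{\rho_c}}\,\Big]=O(\eta).
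\end{equation}
Equation (\ref{ubound}) now shows that $u=u_1[1+O(\E)]$ up to $N_f$.

\medskip\noindent(\textbf{iii}) \emph{The radiation era.}
At $N_f$ we have $F=1+O(\rho_r/\rho_c)$, so $\R_f=(v_1/z_1)[1+O(\E)]$. During stage (i), equation (\ref{flow}) gives $z^2y^2=4\mu^2c_s/(\lambda^2\rho)$ up to a relative error $O(\eta)$. By (\ref{hyp}), the combination $|y|^{1-2\nu}/z^2$ is constant during that stage up to a relative error $O(\E)$. We evaluate it when a pivot scale $k_*$ crosses the sound horizon, $c_*k_*=\lambda a_*H_*$, where $c_*$ is the sound speed at that time. Equation (\ref{vend}) becomes
\begin{equation}\label{main}
\boxed{\;\begin{aligned}
\mathcal P_\R(k)&=A_s\Big(\frac k{k_*}\Big)^{n_s-1}[1+O(\E)],\\[2pt]
n_s&=1-\frac{3(3-\gamma)}{3\gamma-1-3/n},\qquad
A_s=\frac{4^\nu\Gamma(\nu)^2}{32\pi^3}\Big(\frac{\lambda}{3-\epsilon_0}\Big)^2\frac{\rho_*}{c_*}.
\end{aligned}\;}
\end{equation}
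As a check, setting $n=1$ formally reproduces the GR tilt in equation (20) of \cite{AL}.

In conclusion, $p\propto\rho^3$ gives a scale invariant spectrum in every theory of the class with $n>3/2$, and a slightly softer fluid gives a red tilt. Since the frozen quantity is $F\R$, the curvature perturbation grows by the factor $F_*$ between crossing and the exit. By (\ref{udot}), the density contrast at crossing has amplitude
\begin{equation}\label{contrast}
\Delta_*\sim\frac{\sqrt{A_s}}{F_*c_*^2}.
\end{equation}
For $F_*=1$ this is the obstruction found in \cite{AL}. It disappears when $F_*c_*^2\gg\sqrt{A_s}$.

\subsection{Tensor modes}
Each polarization amplitude $\chi$, defined with a unit polarization tensor, has the action $\frac18\int a^3F[\dot\chi^2-(\nabla\chi)^2/a^2]\,dt\,d^3x$ \cite{UO}. Thus $\ddot\chi+(3-\beta)H\dot\chi+k^2\chi/a^2=0$. Put $W=a^2|\dot\chi|^2+k^2|\chi|^2$. Equations (\ref{mubound}) and (\ref{ec}) give $0<\beta\leq4$, so
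\begin{equation}
W'=2(\beta-2)a^2|\dot\chi|^2\leq\beta W .
\end{equation}
Hence $FW$ does not increase. The modes $k\geq k_i$ start deep inside the Hubble radius, where the vacuum has $F_iW_i=4k/a_i^2$. Since $F\geq1$, the sum over both polarizations obeys, at all later times,
\begin{equation}\label{tensor}
\mathcal P_T=\frac{k^3|\chi|^2}{\pi^2}\leq\frac{4k^2}{\pi^2a_i^2},\qquad r\leq\frac{4k_*^2}{\pi^2a_i^2A_s}.
\end{equation}

\section{The observational analysis}\label{S7}
At $k_*=0.05\,\mathrm{Mpc}^{-1}$ the measured amplitude is $A_s=2.1\times10^{-9}$ \cite{Planck}. Planck, ACT, SPT and BICEP/Keck together give $n_s=0.9682\pm0.0032$ and $r<0.034$. Adding DESI gives $n_s=0.9728\pm0.0029$ \cite{Balkenhol}. We adopt $n_s=0.970$, which is within one standard deviation of both. Then $\nu=1.515$ and $4^\nu\Gamma(\nu)^2/32\pi^3=6.47\times10^{-3}$.

\subsection{The energy scale of the exit}
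We set $a=1$ today, so that $k_*=1.31\times10^{-58}$ in our units. For the standard thermal history, $\Theta:=a\rho^{1/4}\simeq8\times10^{-32}$ in the early radiation era; it depends on the number of species only through $g_*^{-1/12}$. The first two terms of (\ref{eos}) are negligible in the continuity equation, which integrates to
\begin{equation}
(\Theta/a)^{12}=\rho^3\,(1+3\rho/4\rho_r).
\end{equation}
Hence $a_*=\Theta(4\rho_r/3)^{1/12}\rho_*^{-1/3}$. For the theories (\ref{poly}) and (\ref{BI}), the crossing condition $c_*k_*=\lambda a_*H_*$ becomes
\begin{equation}\label{pivot}
\rho_c^{\frac12-\frac1{2n}}\rho_r^{\frac1{12}}=1.69\,\Big(2-\frac1n\Big)^{\frac1{2n}}\frac{c_*k_*}{\lambda\Theta}\,\rho_*^{\frac13-\frac1{2n}},
\end{equation}
where $\rho_*/c_*$ is fixed by (\ref{main}).

Let $M^4$ be the solution of (\ref{pivot}) with $\rho_c=\rho_r=M^4$. Every model then has $\rho_r^{1/4}<M<\rho_c^{1/4}$, and $M$ increases with $c_*$. Table \ref{T1} uses $c_*=10^{-3}$. This is about the largest value covered by our analysis, since the present Hubble scale then crosses at $c_s\sim0.1$.

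\begin{table}[ht]
\centering
\caption{Parameters giving $n_s=0.970$ and $A_s=2.1\times10^{-9}$. The scale $M$ is for $c_*=10^{-3}$.}\label{T1}
\begin{tabular}{lcccc}
\hline
Theory & $\epsilon_0$ & $\gamma$ & $\rho_*/c_*$ & $M$\\
\hline
$T+\alpha T^2$ & $3/4$ & $2.937$ & $1.65\times10^{-7}$ & $20$ keV\\
$T+\alpha T^3$ & $1/2$ & $2.932$ & $1.76\times10^{-7}$ & $0.2$ GeV\\
$T+\alpha T^4$ & $3/8$ & $2.930$ & $1.80\times10^{-7}$ & $8$ GeV\\
Born--Infeld & $0$ & $2.922$ & $1.94\times10^{-7}$ & $10$ TeV\\
\hline
\end{tabular}
\end{table}

Nucleosynthesis requires the radiation era to start above a few MeV. The quadratic theory therefore produces the right spectrum but exits too late. The cubic theory is the lowest of these polynomials that exits in time.

\subsection{An explicit model}
We take the Born--Infeld theory with
\begin{equation}
\gamma=2.922,\quad c_*=10^{-7},\quad \bar c_i=10^{-3},\quad \bar c_1=10^{-10},\quad \omega_0=10^{-25},\quad \rho_r=10^{-10}\rho_c .
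\end{equation}
Then $s=2.88$ and $\lambda=3.88$. Equation (\ref{main}) gives $\rho_*=1.9\times10^{-14}$, which fixes $\kappa$ and gives $\rho_i=2.8\times10^{-10}$. All densities are far below the Planck density. Equation (\ref{pivot}) gives
\begin{equation}
\rho_c\simeq1.1\times10^{-65}\simeq(140\ \mathrm{GeV})^4,\qquad \rho_r\simeq(0.45\ \mathrm{GeV})^4,\qquad F_*\simeq8\times10^{50}.
\end{equation}
By (\ref{BI}), inflation ends at $F(F+1)=3$, after about $43$ $e$-folds. At a temperature of $1$ MeV, $\omega$ differs from $1/3$ by less than $10^{-10}$.

The crossing scale varies as $k\propto c_s^{-\lambda/s}$, so $k_i\simeq2\times10^{-7}\,\mathrm{Mpc}^{-1}$ and $k_1\simeq550\,\mathrm{Mpc}^{-1}$. All observable modes start inside the sound horizon. We may take $\rho_f=10^{-4}\rho_r$, where $a_fH_f\simeq3\times10^5\,\mathrm{Mpc}^{-1}>k_1$. Since $\eta\simeq2\times10^{-5}$, the error parameter (\ref{err}) is below $10^{-3}$ over the five decades $10^{-4}\leq k\,\mathrm{Mpc}\leq10$. Finally, $k_*/a_i\simeq2\times10^{-24}$. Equations (\ref{main}) and (\ref{tensor}) give
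\begin{equation}
A_s=2.1\times10^{-9},\qquad n_s=0.970,\qquad r<10^{-38}.
\end{equation}
The amplitude and tilt are fitted through $\kappa$ and $\gamma$. The pure power law and the negligible tensor signal are predictions. The contrast (\ref{contrast}) is $\Delta_*\sim10^{-41}$, whereas the same sound speed and amplitude would require $\Delta_*>10^9$ in GR.

\subsection{Range of validity}
Three limitations should be stated.
\begin{itemize}
\item[(i)] The spectra are results of linear theory, as are those of \cite{GO,UO}, and we have not computed the bispectrum. The usual estimate for weak self-coupling of the fluid, $H^4\ll(\rho+p)c_s^5$ \cite{EFT}, holds throughout the explicit model, because the ratio is at most $\rho_c/(9\omega_0^{5/2})<10^{-3}$. This is the purpose of the floor $\omega_0$. However, $f(T)$ gravity has its own strong coupling problem in the Lorentz sector \cite{GG}, which we do not resolve. In particular, (\ref{anti}) and (\ref{mom}) give $k\zeta=3\mu(aH/k)\R$. The boost is therefore large far outside the Hubble radius, here and in any $f(T)$ inflation, and we do not control its nonlinear effects.
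\item[(ii)] The EoS (\ref{eos}) is phenomenological. We do not derive it from particle physics, or describe how the final radiation fluid is realized as the thermal plasma.
\item[(iii)] We assume the vacuum at $\rho_i$, and negligible initial perturbations for $k<k_i$. Pre-existing perturbations would also be amplified, so the model does not explain its initial homogeneity.
\end{itemize}

\section{Summary}\label{S8}
We have computed the spectra of fluid driven inflation in a class of $f(T)$ theories that contains polynomial and Born--Infeld models. The calculation includes the Lorentz modes and follows the perturbations through the exit, with no slow roll expansion. Two kinds of matter were studied.
\begin{itemize}
\item[(i)] A fixed EoS with a fixed sound speed gives the index (\ref{nsfixed}). For $\omega\geq0$ it is below $-2$. The vacuum fluctuations of such a fluid cannot be the observed perturbations, even when the background has a graceful exit.
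\item[(ii)] The barotropic fluid (\ref{eos}) has positive pressure and a subluminal sound speed. It drives inflation, exits to the radiation era and leaves the power law spectrum (\ref{main}). An exponent $\gamma\simeq2.92$--$2.94$ gives the observed tilt. The exit can precede nucleosynthesis in the cubic, quartic and Born--Infeld theories, though not in the quadratic one.
\end{itemize}
Within linear theory, graceful exit inflation without an inflaton and without slow roll is thus compatible with the current measurements of $A_s$ and $n_s$ and the bound on $r$. A detection of inflationary tensor modes would exclude the model.

\begin{thebibliography}{99}
\bibitem{AP} R. Aldrovandi and J. G. Pereira, \emph{Teleparallel Gravity: An Introduction} (Springer, 2013).
\bibitem{Review} Y.-F. Cai, S. Capozziello, M. De Laurentis and E. N. Saridakis, arXiv:1511.07586.
\bibitem{FF} R. Ferraro and F. Fiorini, \emph{Modified teleparallel gravity: inflation without inflaton}, arXiv:gr-qc/0610067.
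\bibitem{NEI} G. G. L. Nashed, W. El Hanafy and Sh. Kh. Ibrahim, \emph{Graceful exit inflation in $f(T)$ gravity}, arXiv:1411.3293.
\bibitem{HJU} M. Hohmann, L. J\"arv and U. Ualikhanova, arXiv:1706.02376.
\bibitem{AENS} A. Awad, W. El Hanafy, G. G. L. Nashed and E. N. Saridakis, arXiv:1710.10194.
\bibitem{Cascade} J. Beltr\'an Jim\'enez, L. Heisenberg, G. J. Olmo and C. Ringeval, arXiv:1509.01188.
\bibitem{Geometric} G. Arciniega et al., \emph{Geometric inflation}, arXiv:1812.11187.
\bibitem{LSB} B. Li, T. P. Sotiriou and J. D. Barrow, arXiv:1103.2786.
\bibitem{IO} K. Izumi and Y. C. Ong, arXiv:1212.5774.
\bibitem{GK} A. Golovnev and T. Koivisto, \emph{Cosmological perturbations in modified teleparallel gravity models}, arXiv:1808.05565.
\bibitem{GO} M. Gonzalez-Espinoza and G. Otalora, Phys. Lett. B \textbf{809} (2020) 135696, arXiv:2005.03753.
\bibitem{UO} E. Ubilluz and G. Otalora, \emph{Primordial perturbations in general $f(T,\phi,X)$ gravity}, arXiv:2612.32545.
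\bibitem{RAK} K. Rezazadeh, A. Abdolmaleki and K. Karami, arXiv:1509.08769.
\bibitem{AENOO} A. Awad, W. El Hanafy, G. G. L. Nashed, S. D. Odintsov and V. K. Oikonomou, arXiv:1710.00682.
\bibitem{Kumar} N. Kumar et al., arXiv:2512.24502.
\bibitem{VVO} D. Villalobos-Silva, Y. V\'asquez and G. Otalora, arXiv:2604.24011.
\bibitem{BOS} K. Bamba, S. D. Odintsov and E. N. Saridakis, arXiv:1605.02461.
\bibitem{AL} C. Armend\'ariz-Pic\'on and E. A. Lim, \emph{Scale invariance without inflation?}, arXiv:astro-ph/0307101.
\bibitem{KP} J. Khoury and F. Piazza, arXiv:0811.3633.
\bibitem{BSZ} D. Baumann, L. Senatore and M. Zaldarriaga, arXiv:1101.3320.
\bibitem{JK} A. Joyce and J. Khoury, arXiv:1107.3550.
\bibitem{BF} G. R. Bengochea and R. Ferraro, arXiv:0812.1205.
\bibitem{Watson} G. N. Watson, \emph{A Treatise on the Theory of Bessel Functions}, 2nd ed. (Cambridge, 1944).
\bibitem{Planck} Planck Collaboration, arXiv:1807.06209.
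\bibitem{Balkenhol} L. Balkenhol et al., \emph{Inflation at the end of 2025}, arXiv:2512.10613.
\bibitem{EFT} C. Cheung, P. Creminelli, A. L. Fitzpatrick, J. Kaplan and L. Senatore, arXiv:0709.0293.
\bibitem{GG} A. Golovnev and M.-J. Guzm\'an, \emph{Foundational issues in $f(T)$ gravity theory}, arXiv:2012.14408.
\end{thebibliography}
\end{document}
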